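\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I_1}
\newcommand{\E}{\mathcal E_\lambda}
\newcommand{\Hm}{\mathcal H^1}
\newcommand{\oE}{\overline{E}_\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Relaxation for conducting flat drops]{A short proof of the
  relaxation theorem for conducting flat drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the energy of a flat, charged, perfectly conducting drop
  in an external potential. We give a short proof of the formula of
  Muratov, Novaga and Ruffini for its lower semicontinuous envelope,
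  and of the sharp threshold for semicontinuity. The lower bound comes
  from one inequality between Coulomb energy and total variation,
  applied to a smooth cutoff of the drop. The upper bound comes from
  averaging over the positions of small droplets. The same inequality
  also gives the existence of minimizers in a confining potential
  below the critical charge.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The shape of a charged liquid drop results from a competition between
surface tension, which holds the drop together, and Coulomb repulsion,
which tends to break it up. The subject goes back to Rayleigh
\cite{Ray}. In three dimensions the corresponding variational problem
has no minimizer, because tiny droplets can carry the charge away at
almost no cost in area \cite{GNR1}. For a flat drop, perimeter and
capacity scale in the same way, and removing charge has a definite
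price.

A flat drop is modeled by a compact set $\Om\subset\R^2$ of prescribed
area $m$, with energy
\begin{equation}\label{energy}
  E_\lambda(\Om):=P(\Om)+\lambda\,\I(\Om)+\int_\Om g\,dx .
\end{equation}
Here $P$ is the De Giorgi perimeter, $\lambda>0$ is proportional to
the square of the charge, $g$ is an external potential, and
\begin{equation}\label{defI}
  \I(\Om):=\inf_\mu I(\mu),\qquad
  I(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|},
\end{equation}
the infimum being taken over probability measures on $\Om$.

For $g=0$, Muratov, Novaga and Ruffini \cite{MNR1} showed that the
disk is the minimizer if $\lambda$ does not exceed
\[
  \lambda_c(m):=\frac{4m}{\pi},
\]
and that there is no minimizer otherwise. In \cite{MNR2} they computed
the $L^1$ relaxation of $E_\lambda$ for general $g$, and proved that
minimizers exist when $g$ is confining and $\lambda<\lambda_c(m)$.
Their proof of the relaxation formula uses the sharp energy bound of
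\cite{MNR1}, which depends on convexification and on the
Brunn--Minkowski inequality of \cite{NR}. It also uses Schmidt's
one-sided approximation theorem \cite{Sch} and the structure theory of
planar sets of finite perimeter \cite{ACMM}. For small charges,
existence and regularity were later studied in all dimensions in
\cite{GNR2}. Recently Luo and Shi \cite{LS} derived the sharp
inequality $P(\Om)\I(\Om)\ge\pi^2$, and its analogue in higher
dimensions, from Mattila's projection estimate \cite{Mat90}. They used
it to settle the problem with $g=0$ in dimension three and higher.

The purpose of this paper is to give a short proof of the relaxation
theorem of \cite{MNR2}, restated below as Theorem \ref{teorel}. As an
application we reprove their existence result, Theorem \ref{teoex}.
Both are obtained under the original hypotheses. We use no result of
\cite{MNR1,MNR2,LS,NR,Sch,ACMM}, but only basic facts about $BV$
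functions and the classical potential theory listed in Section
\ref{secprel}. The other results of \cite{MNR2} (density estimates,
small drops, the Euler--Lagrange equation) are not revisited.

\section{Statement of the main results}

For $m>0$, let $\K_m$ be the class of compact sets $\Om\subset\R^2$
with $|\Om|=m$ and $\Hm(\partial\Om)<\infty$. Let $\S_m\subset\K_m$
consist of the smooth compact domains, not necessarily connected, and
put $\K:=\bigcup_{m>0}\K_m$. Sets in $\K$ have finite perimeter. We
write $\Om_n\to\Om$ if $|\Om_n\Delta\Om|\to0$. The relaxed energy of
$\Om\in\K_m$ is
\[
  \oE(\Om):=\inf\Big\{\liminf_{n\to\infty}E_\lambda(\Om_n):\
  \Om_n\in\S_m,\ \Om_n\to\Om\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1]{MNR2}}]\label{teorel}
  Let $m,\lambda>0$, and let $g$ be continuous and bounded from below.
  For $\Om\in\K_m$ put $\lambda_\Om:=(\pi/\I(\Om))^2$. Then
  \begin{equation}\label{formula}
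    \oE(\Om)=\E(\Om):=
    \begin{cases}
      E_\lambda(\Om)&\text{if }\lambda\le\lambda_\Om,\\
      E_{\lambda_\Om}(\Om)+2\pi\big(\sqrt\lambda-\sqrt{\lambda_\Om}\big)
      &\text{if }\lambda>\lambda_\Om .
    \end{cases}
  \end{equation}
  Moreover, $E_\lambda$ is $L^1$-lower semicontinuous on $\K_m$ if and
  only if $\lambda\le\lambda_c(m)$.
\end{theorem}

The two cases can be merged. For $a>0$ let
\begin{equation}\label{defh}
  h_\lambda(a):=\min_{0\le t\le1}
  \big\{\lambda a t^2+2\pi\sqrt\lambda\,(1-t)\big\}.
\end{equation}
This is a continuous function of $a$. For $a=\I(\Om)$ the minimum is
attained only at $t=\min\{1,\sqrt{\lambda_\Om/\lambda}\}$, so that
\begin{equation}\label{merged}
  \E(\Om)=P(\Om)+h_\lambda(\I(\Om))+\int_\Om g\,dx .
\end{equation}
Thus a fraction $t$ of the charge stays on the drop, and the rest is
removed at the price $2\pi\sqrt\lambda$ per unit charge.

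\begin{theorem}[{\cite[Theorem 3]{MNR2}}]\label{teoex}
  Let $m>0$ and $0<\lambda<\lambda_c(m)$. Let $g\ge0$ be locally
  Lipschitz, with $g(x)\to\infty$ as $|x|\to\infty$. Then $E_\lambda$
  has a minimizer in $\K_m$.
\end{theorem}

Several ideas in the proofs are borrowed. Splitting the charge into a
near and a far part, sending the excess to small droplets, and
discarding small components and holes all come from \cite{MNR1,MNR2}.
Estimating the energy through projections is due to Mattila
\cite{Mat90}, and was applied to conducting drops in
\cite[Proposition 2.1]{LS}. The simplification comes from three
further points.
\begin{enumerate}
\item We compare the Coulomb energy with the total variation of a
  \emph{function}, instead of the perimeter of a set (Proposition
  \ref{key}). One fixed cutoff then separates the near and far parts
  of the drop. There are no cutting curves to select, and no
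  boundaries of cut pieces to control.
\item Approximation from one side is unnecessary. The textbook
  smoothing by level sets of a mollification
  \cite[Theorem 13.8]{Mag} changes a set only near its boundary, and
  the boundary carries no charge (Lemma \ref{smooth}). A similar
  smoothing, applied to neighborhoods of unions of balls and segments,
  appears in \cite[Section 3]{LS}.
\item The droplets need not be disjoint from each other or from the
  drop. Their positions can therefore be found by averaging, with no
  packing construction.
\end{enumerate}

\section{Preliminaries: projections, charge splitting and smoothing}
\label{secprel}

All measures denoted by $\mu,\nu,\sigma$ are finite, nonnegative and
compactly supported. We write $\|Du\|:=|Du|(\R^2)$ for the total
variation of $u\in BV(\R^2)$, and
$K^\delta:=\{x:\operatorname{dist}(x,K)\le\delta\}$. We use the
following classical facts.
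\begin{itemize}
\item[(F1)] $I$ is lower semicontinuous under weak convergence of
  measures \cite[(1.4.5)]{Lan}.
\item[(F2)] If $I(\mu)<\infty$ and $S$ is a compact set with
  $\Hm(S)<\infty$, then $\mu(S)=0$ \cite[Theorem 8.7]{Mat95}.
\item[(F3)] $I(\mu)=\int_{\R^2}|\widehat\mu(\xi)|^2|\xi|^{-1}d\xi$,
  where $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}d\mu(x)$
  \cite[Theorem 3.10]{Mat15}.
\item[(F4)] Among compact sets of given positive area, the disk
  maximizes $\I$ \cite[VII.7.3]{PS}; see also \cite{MH}.
\end{itemize}
Fact (F4) is not needed for formula \eqref{formula}. It serves only to
identify the threshold $\lambda_c(m)$.

Let $K$ be compact with $|K|>0$. Then $\I(K)<\infty$, and by (F1) the
infimum in \eqref{defI} is attained, by the \emph{equilibrium measure}
of $K$. As $\delta\to0$, any weak cluster point of the equilibrium
measures of $K^\delta$ is a probability measure on $K$. Since
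$\I(K^\delta)\le\I(K)$, fact (F1) gives
\begin{equation}\label{outer}
  \lim_{\delta\to0}\I(K^\delta)=\I(K).
\end{equation}

Let $e_\theta:=(\cos\theta,\sin\theta)$, and let $\mu_\theta$ be the
image of $\mu$ under $x\mapsto x\cdot e_\theta$. Its Fourier transform
is $s\mapsto\widehat\mu(se_\theta)$. Writing (F3) in polar coordinates
and using Plancherel's theorem, we find that if $I(\mu)<\infty$, then
$\mu_\theta$ has a density $f_\theta\in L^2(\R)$ for a.e.\ $\theta$,
and
\begin{equation}\label{proj}
  I(\mu)=\int_0^\pi\!\!\int_\R|\widehat\mu(se_\theta)|^2\,ds\,d\theta
  =\int_0^\pi\!\!\int_\R f_\theta^2\,ds\,d\theta .
\end{equation}
For example, every projection of the probability measure
$(2\pi r)^{-1}(r^2-|x|^2)^{-1/2}dx$ on $B_r$ is uniform on $(-r,r)$,
and the uniform density has the least $L^2$ norm. Hence
$\I(\overline B_r)=\pi/(2r)$, and (F4) becomes
\begin{equation}\label{threshold}
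  \lambda_\Om\ge\lambda_c(|\Om|)\quad\text{for all }\Om\in\K,
  \quad\text{with equality for disks.}
\end{equation}

The next inequality is the source of all our lower bounds.

\begin{proposition}\label{key}
  Let $A\in\K$, and let $K$ be compact with $|K|>0$. Let
  $u\in BV(\R^2)$ have compact support and satisfy $u\ge1$ a.e.\ in
  $A\setminus K$. Then, for every $\lambda>0$,
  \[
    \|Du\|+\lambda\,\I(A)\ge h_\lambda(\I(K)).
  \]
\end{proposition}

\begin{proof}
  Let $\mu$ be the equilibrium measure of $A$, and let $F$ be a
  compact subset of the open set
  $U:=\operatorname{int}(A)\setminus K$. Mollifying $u$, we get
  $v\in C_c^\infty(\R^2)$ with $v\ge1$ on $F$ and
  $\int|\nabla v|\,dx\le\|Du\|$. Put
  $F_\theta:=\{x\cdot e_\theta:x\in F\}$. The variation of $v$ along
  any line meeting $F$ is at least $2$, so the length of $F_\theta$
  satisfies
  \[
    |F_\theta|\le\frac12\int_{\R^2}|\nabla v\cdot e_\theta^\perp|\,dx .
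  \]
  If $f_\theta$ is the density of $(\mu|_F)_\theta$, then
  \[
    2\sqrt\lambda\,\mu(F)=\int_{F_\theta}2\sqrt\lambda\,f_\theta\,ds
    \le\int_{F_\theta}(1+\lambda f_\theta^2)\,ds
    \le\frac12\int_{\R^2}|\nabla v\cdot e_\theta^\perp|\,dx
    +\lambda\int_\R f_\theta^2\,ds .
  \]
  We integrate over $\theta\in(0,\pi)$, using \eqref{proj} and
  $\int_0^\pi|z\cdot e_\theta^\perp|\,d\theta=2|z|$. Taking the
  supremum over $F$, we obtain
  \[
    2\pi\sqrt\lambda\,\mu(U)\le\|Du\|+\lambda I(\mu|_U).
  \]
  Let $t:=\mu(K)$. By (F2) we have $\mu(\partial A)=0$, so
  $\mu(U)=1-t$. Since
  $\I(A)\ge I(\mu|_K)+I(\mu|_U)\ge t^2\I(K)+I(\mu|_U)$, it follows
  that
  \[
    \|Du\|+\lambda\,\I(A)\ge\lambda t^2\I(K)+2\pi\sqrt\lambda\,(1-t)
    \ge h_\lambda(\I(K)).\qedhere
  \]
\end{proof}

For upper bounds, the following lemma allows us to ignore both
smoothness and the area constraint.

\begin{lemma}\label{smooth}
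  Let $g$ be continuous and $\Om\in\K_m$. If the sets $K_n\in\K$ lie
  in a fixed ball and $K_n\to\Om$, then
  $\oE(\Om)\le\liminf_n E_\lambda(K_n)$. In particular,
  $\oE(\Om)\le E_\lambda(\Om)$.
\end{lemma}

\begin{proof}
  Let $K\in\K$ have equilibrium measure $\mu$. Let
  $v:=\chi_K*\varrho_\delta$, where $\varrho_\delta\ge0$ is a
  mollifier supported in $B_\delta$. By the coarea formula,
  \[
    \int_0^1\Hm(\{v=s\})\,ds=\int_{\R^2}|\nabla v|\,dx\le P(K).
  \]
  Sard's theorem thus gives a regular value $s\in(0,1)$ for which the
  smooth compact domain $A:=\{v\ge s\}$ has $P(A)\le P(K)$. Outside
  $N_\delta:=(\partial K)^\delta$ we have $v=\chi_K$, so
  $A\Delta K\subset N_\delta$. As $\delta\to0$,
  \[
    |N_\delta|\to|\partial K|=0,\qquad
    \mu(N_\delta)\to\mu(\partial K)=0,
  \]
  the latter by (F2). Testing $\I(A)$ with the normalized restriction
  of $\mu$ to $K\setminus N_\delta$, we get
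  $\I(A)\le(1-\mu(N_\delta))^{-2}\,\I(K)$.

  Applying this to each $K_n$ with $\delta$ small enough, we find
  smooth domains $A_n\to\Om$ in a fixed ball, with $P(A_n)\le P(K_n)$
  and $\I(A_n)\le\I(K_n)+1/n$. Let $\rho_n:=(m/|A_n|)^{1/2}\to1$. Then
  $\rho_nA_n\in\S_m$ and $\rho_nA_n\to\Om$. The dilation multiplies
  $P$ by $\rho_n$ and $\I$ by $\rho_n^{-1}$. Since $g$ is locally
  bounded, its integrals over $\rho_nA_n$ and over $K_n$ both tend to
  $\int_\Om g\,dx$. Hence
  $\liminf_nE_\lambda(\rho_nA_n)\le\liminf_nE_\lambda(K_n)$.
\end{proof}

\section{The relaxation formula: Proof of Theorem \ref{teorel}}

\begin{proof}[Proof of Theorem \ref{teorel}]
  Fix $\Om\in\K_m$.

  \smallskip\noindent
  \emph{Step 1: Lower bound.} We show that
  \begin{equation}\label{lower}
    \liminf_{n\to\infty}E_\lambda(\Om_n)\ge\E(\Om)
    \qquad\text{whenever }\Om_n\in\K_m,\ \Om_n\to\Om .
  \end{equation}
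  Fix $\delta>0$, and take $\psi\in C^\infty_c(\R^2;[0,1])$ equal to
  $1$ on $\Om$ and to $0$ outside $\Om^\delta$. Put
  \[
    w_n:=\psi\chi_{\Om_n},\qquad u_n:=(1-\psi)\chi_{\Om_n}.
  \]
  Since $\nabla\psi=0$ on $\Om$, the product rule gives
  \[
    \|Dw_n\|+\|Du_n\|\le
    P(\Om_n)+2\|\nabla\psi\|_\infty|\Om_n\setminus\Om|=P(\Om_n)+o(1).
  \]
  Proposition \ref{key}, with $A=\Om_n$, $K=\Om^\delta$ and $u=u_n$,
  then yields
  \[
    P(\Om_n)+\lambda\,\I(\Om_n)\ge
    \|Dw_n\|+h_\lambda(\I(\Om^\delta))-o(1).
  \]
  Now $w_n\to\chi_\Om$ in $L^1$, so $\liminf_n\|Dw_n\|\ge P(\Om)$.
  Also,
  \[
    \int_{\Om_n}g\,dx\ge\int_{\Om_n\cap\Om}g\,dx
    +|\Om_n\setminus\Om|\inf g\longrightarrow\int_\Om g\,dx .
  \]
  Letting $n\to\infty$ and then $\delta\to0$, we obtain \eqref{lower}
  from \eqref{outer} and \eqref{merged}.

  \smallskip\noindent
  \emph{Step 2: Upper bound.} If $\lambda\le\lambda_\Om$, then
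  $\oE(\Om)\le\E(\Om)$ by Lemma \ref{smooth}. Otherwise let
  $t:=\sqrt{\lambda_\Om/\lambda}<1$ and $r:=(1-t)\sqrt\lambda/2$, and
  fix $R>0$. Given $x_1,\dots,x_n\in B_R$, let $\mu$ and $\sigma_j$ be
  the equilibrium measures of $\Om$ and of $\overline B_{r/n}(x_j)$,
  and set
  \[
    K_n:=\Om\cup\bigcup_{j=1}^n\overline B_{r/n}(x_j),\qquad
    \nu:=t\mu+\frac{1-t}{n}\sum_{j=1}^n\sigma_j .
  \]
  Overlaps are allowed. The measure $\nu$ is a probability measure on
  $K_n$. Since $I(\sigma_j)=\pi n/(2r)$, we have
  \[
    \I(K_n)\le I(\nu)=t^2\I(\Om)+(1-t)^2\frac{\pi}{2r}+X,
  \]
  where $X$ collects the interactions between distinct terms of $\nu$.
  Their coefficients add up to at most $1$. Each interaction involves
  some $\sigma_j$, and its mean over $x_j\in B_R$ is at most
  \[
    \sup_{z\in\R^2}\frac1{\pi R^2}\int_{B_R}\frac{dx}{|x-z|}=\frac2R .
  \]
  So the mean of $X$ over $(B_R)^n$ is at most $2/R$, and we can
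  choose the centers so that $X\le2/R$. Since
  $P(K_n)\le P(\Om)+2\pi r$, our choice of $r$ and $t$ gives
  \begin{align*}
    P(K_n)+\lambda\,\I(K_n)
    &\le P(\Om)+\lambda t^2\I(\Om)+2\pi\sqrt\lambda\,(1-t)
      +\frac{2\lambda}{R}\\
    &=P(\Om)+h_\lambda(\I(\Om))+\frac{2\lambda}R .
  \end{align*}
  The sets $K_n\in\K$ lie in a fixed ball, and
  $|K_n\Delta\Om|\le\pi r^2/n$. Lemma \ref{smooth} therefore gives
  $\oE(\Om)\le\E(\Om)+2\lambda/R$. Letting $R\to\infty$ and recalling
  Step 1, we obtain \eqref{formula}.

  \smallskip\noindent
  \emph{Step 3: The threshold.} If $\lambda\le\lambda_c(m)$, then
  $\E=E_\lambda$ on $\K_m$ by \eqref{threshold}, so \eqref{lower} says
  that $E_\lambda$ is lower semicontinuous. If $\lambda>\lambda_c(m)$
  and $\Om$ is a disk, then $\lambda>\lambda_\Om$, and $t=1$ is not
  optimal in \eqref{defh}. Hence $\oE(\Om)<E_\lambda(\Om)$, and lower
  semicontinuity fails at $\Om$.
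\end{proof}

\section{Minimizers in a confining potential: Proof of Theorem
  \ref{teoex}}

Lemma \ref{smooth} lets us start from a smooth minimizing sequence, so
components and holes can be understood in the ordinary topological
sense.

\begin{proof}[Proof of Theorem \ref{teoex}]
  Let $e:=\inf_{\K_m}E_\lambda$ and $M:=e+1$. By Lemma \ref{smooth}
  there are $A_n\in\S_m$ with $E_\lambda(A_n)\to e$ and
  $E_\lambda(A_n)\le M$. Then $P(A_n)\le M$ and
  \begin{equation}\label{tight}
    |A_n\setminus B_R|\,\inf_{|x|\ge R}g(x)\le M
    \qquad\text{for all }R>0.
  \end{equation}
  By compactness in $BV$, a subsequence converges in $L^1(\R^2)$ to a
  measurable set $\Om$ of area $m$. It suffices to show that $\Om$
  agrees a.e.\ with a set in $\K_m$, since that set is then a
  minimizer by Theorem \ref{teorel}.

  \smallskip\noindent
  \emph{Step 1: Correcting the area.} We claim that there are
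  $\Lambda,\eta>0$ such that every smooth compact domain $A$ with
  $|A\Delta\Om|\le\eta$ satisfies
  \begin{equation}\label{fix}
    e\le E_\lambda(A)+\Lambda\,\big||A|-m\big| .
  \end{equation}
  This is the usual volume-fixing argument \cite[Chapter 17]{Mag}. We
  may assume $E_\lambda(A)\le e$. Choose
  $\zeta\in C_c^\infty(\R^2;\R^2)$ with
  $\int_\Om\operatorname{div}\zeta\,dx=2$, and let
  $\Phi_s:=\mathrm{Id}+s\zeta$. If $\eta$ is small and $|s|\le\eta$,
  then $\Phi_s$ is a diffeomorphism and
  \[
    \frac{d}{ds}|\Phi_s(A)|
    =\int_A(\operatorname{div}\zeta+2s\det\nabla\zeta)\,dx\ge1 .
  \]
  Hence $\Phi_s(A)\in\S_m$ for some $s$ with $|s|\le||A|-m|$. Both
  $\Phi_s$ and its inverse are $(1+C|s|)$-Lipschitz, with $C$
  independent of $A$. So $P$ increases at most by the factor $1+C|s|$,
  and so does $\I$, as one sees by transporting the equilibrium
  measure. The potential term changes by at most $C|s|$, because
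  $\zeta$ has compact support and $g$ is locally Lipschitz. Thus
  $e\le E_\lambda(\Phi_s(A))\le E_\lambda(A)+CM|s|$, which proves
  \eqref{fix}.

  \smallskip\noindent
  \emph{Step 2: Removing small components and holes.} Fix
  $\lambda'\in(\lambda,\lambda_c(m))$, and choose $\eps>0$ so small
  that
  \[
    M\sqrt\eps\le\frac\eta3,\qquad
    \frac4\pi\big(m-M\sqrt\eps\big)\ge\lambda',\qquad
    (\Lambda+1)\sqrt\eps\le1-\frac{\lambda}{\lambda'} .
  \]
  Let $V_n$ be the union of the components of $A_n$ of area less than
  $\eps$, and let $A_n':=A_n\setminus V_n$. The isoperimetric
  inequality, applied to each component, gives
  $|V_n|\le\sqrt\eps\,P(V_n)\le M\sqrt\eps$. Hence
  $\lambda'\le\lambda_{A_n'}$ by \eqref{threshold}. Proposition
  \ref{key}, with $A=A_n$, $K=A_n'$ and $u=\chi_{V_n}$, now gives
  \[
    P(V_n)+\lambda'\I(A_n)\ge h_{\lambda'}(\I(A_n'))=\lambda'\I(A_n').
  \]
  We multiply by $\lambda/\lambda'$ and use $P(A_n')=P(A_n)-P(V_n)$
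  and $g\ge0$, to get
  \begin{equation}\label{comp}
    E_\lambda(A_n')\le
    E_\lambda(A_n)-\Big(1-\frac\lambda{\lambda'}\Big)P(V_n)
    \le E_\lambda(A_n)-(\Lambda+1)|V_n| .
  \end{equation}

  Each component of $A_n'$ has area at least $\eps$, so by
  \eqref{tight} it meets a fixed ball. It also has diameter at most
  $M$. Thus all the $A_n'$ lie in one ball $B$, and so do their holes,
  that is, the bounded components of their complements. Let
  $G:=\sup_Bg$, and choose $\eps'\in(0,\eps]$ with
  $(\Lambda+1+G)\sqrt{\eps'}\le1$. Let $H_n$ be the union of the holes
  of $A_n'$ of area less than $\eps'$, and let $A_n'':=A_n'\cup H_n$.
  As before, $|H_n|\le\sqrt{\eps'}P(H_n)\le\eta/3$. Filling these
  holes lowers the perimeter by $P(H_n)$ and does not increase $\I$.
  Therefore
  \begin{equation}\label{holes}
    E_\lambda(A_n'')\le E_\lambda(A_n')-P(H_n)+G|H_n|
    \le E_\lambda(A_n')-(\Lambda+1)|H_n| .
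  \end{equation}
  For large $n$ we have $|A_n''\Delta\Om|\le\eta$. Combining
  \eqref{fix} for $A_n''$ with \eqref{comp} and \eqref{holes}, we find
  $|V_n|+|H_n|\le E_\lambda(A_n)-e\to0$. Hence $A_n''\to\Om$.

  \smallskip\noindent
  \emph{Step 3: Passing to the limit.} The boundary of $A_n''$ is a
  disjoint union of smooth Jordan curves in $\overline B$, of total
  length at most $M$. Each curve encloses the component or the
  unfilled hole of $A_n'$ that is adjacent to it from inside. It
  therefore encloses area at least $\eps'$, and has length at least
  $\sqrt{\eps'}$. So there are at most $M/\sqrt{\eps'}$ curves, and
  along a subsequence their number is constant. We parametrize them on
  $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, along
  a further subsequence they converge uniformly to finitely many
  Lipschitz curves. The union $\Gamma$ of these curves is compact, and
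  $\Hm(\Gamma)<\infty$.

  A closed ball disjoint from $\Gamma$ misses $\partial A_n''$ for
  large $n$, so $\chi_\Om$ is a.e.\ constant on it. Hence $\chi_\Om$
  is a.e.\ constant on each component of $\R^2\setminus\Gamma$, and it
  vanishes on the unbounded one. The union of $\Gamma$ with the
  components on which $\chi_\Om=1$ is compact, agrees a.e.\ with
  $\Om$, and has its boundary in $\Gamma$. It therefore belongs to
  $\K_m$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} L.~Ambrosio, V.~Caselles, S.~Masnou and J.-M.~Morel,
  Connected components of sets of finite perimeter and applications to
  image processing, \emph{J. Eur. Math. Soc.} 3 (2001), 39--92.

\bibitem{GNR1} M.~Goldman, M.~Novaga and B.~Ruffini, Existence and
  stability for a non-local isoperimetric model of charged liquid
  drops, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1--36.

\bibitem{GNR2} M.~Goldman, M.~Novaga and B.~Ruffini, Rigidity of the
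  ball for an isoperimetric problem with strong capacitary repulsion,
  arXiv:2201.04376.

\bibitem{Lan} N.~S.~Landkof, \emph{Foundations of Modern Potential
    Theory}, Springer, 1972.

\bibitem{LS} S.~Luo and B.~Shi, On minima of conducting Riesz drops in
  higher dimensions, arXiv:2612.16693.

\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric
    Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mat90} P.~Mattila, Orthogonal projections, Riesz capacities,
  and Minkowski content, \emph{Indiana Univ. Math. J.} 39 (1990),
  185--198.

\bibitem{Mat95} P.~Mattila, \emph{Geometry of Sets and Measures in
    Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mat15} P.~Mattila, \emph{Fourier Analysis and Hausdorff
    Dimension}, Cambridge University Press, 2015.

\bibitem{MH} P.~J.~M\'endez-Hern\'andez, An isoperimetric inequality
  for Riesz capacities, \emph{Rocky Mountain J. Math.} 36 (2006),
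  675--682.

\bibitem{MNR1} C.~B.~Muratov, M.~Novaga and B.~Ruffini, On equilibrium
  shape of charged flat drops, \emph{Comm. Pure Appl. Math.} 71
  (2018), 1049--1073.

\bibitem{MNR2} C.~B.~Muratov, M.~Novaga and B.~Ruffini, Conducting
  flat drops in a confining potential, \emph{Arch. Ration. Mech.
    Anal.} 243 (2022), 1773--1810; arXiv:2006.02839.

\bibitem{NR} M.~Novaga and B.~Ruffini, Brunn--Minkowski inequality for
  the $1$-Riesz capacity and level set convexity for the
  $1/2$-Laplacian, \emph{J. Convex Anal.} 22 (2015), 1125--1134.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric
    Inequalities in Mathematical Physics}, Princeton University Press,
  1951.

\bibitem{Ray} Lord Rayleigh, On the equilibrium of liquid conducting
  masses charged with electricity, \emph{Phil. Mag.} 14 (1882),
  184--186.

\bibitem{Sch} T.~Schmidt, Strict interior approximation of sets of
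  finite perimeter and functions of bounded variation, \emph{Proc.
    Amer. Math. Soc.} 143 (2015), 2069--2084.

\end{thebibliography}

\end{document}
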